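\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{DMex}{Running example: De Morgan algebras}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\A}{\alg{A}}
\newcommand{\B}{\alg{B}}
\newcommand{\C}{\alg{C}}
\newcommand{\F}{\alg{F}}
\newcommand{\Hy}{\alg{H}}
\newcommand{\M}{\alg{M}}
\newcommand{\R}{\alg{R}}
\newcommand{\Sa}{\alg{S}}
\newcommand{\T}{\alg{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\HSP}{\mathbb{HSP}}
\newcommand{\eq}{\approx}
\newcommand{\imp}{\Rightarrow}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\TwoExp}{\mathrm{2EXPTIME}}
\newcommand{\NExp}{\mathrm{NEXPTIME}}
\newcommand{\coNExp}{\mathrm{coNEXPTIME}}
\newcommand{\ep}{\varepsilon}
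\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The Complexity of Admissibility]{The Complexity of Admissibility and Structural Completeness in Finitely Generated Quasivarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of the two basic decision problems about admissible rules of a given finite algebra. Admissibility of a quasi-identity is $\TwoExp$-complete, even for one fixed quasi-identity. For lattice-based algebras it is $\coNExp$-complete, and it is already hard for finite Heyting algebras. The smallest algebras that test admissibility for a finite Heyting algebra can have doubly exponential size. Structural completeness turns out to be far easier. It can be decided inside the square of the generating algebra, using neither free algebras nor dualities, and it is $\Pi_2^p$-complete.
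\end{abstract}

\maketitle

\section{Introduction}

A rule is admissible in a logic if the theorems of the logic are closed under it, and the logic is structurally complete if all its admissible rules are derivable (see~\cite{Ryb97}). Recognising admissible rules can be much harder than recognising derivable ones. Je\v{r}\'abek~\cite{Jer07} showed that the problem is $\coNExp$-complete for intuitionistic logic and for the standard transitive modal logics.

For the quasivariety generated by a finite algebra $\M$, both admissibility and structural completeness are decidable, because the admissible quasi-identities are those valid in a certain finite free algebra. That algebra can be doubly exponential in the size of $\M$, and several methods have been devised to get around it. Metcalfe and R\"othlisberger~\cite{MR13} gave algorithms that start from the free algebra, extract a smallest set of algebras for testing admissibility, and decide structural completeness. The Test Spaces Method of Cabrer, Freisberg, Metcalfe, and Priestley~\cite{CFMP} obtains the same algebras from a natural duality; it was applied to Sugihara algebras in~\cite{CP}. The savings in examples are large. For involutive Stone algebras, a free algebra with over three million elements is replaced by an algebra with twenty.

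This work leaves open how much can be saved in general. Are the testing algebras always small? What is gained by having a duality? Must a test for structural completeness deal with the free algebra, or its dual, at all? We answer these questions by proving the results in Table~\ref{table:results}. As far as we know, the complexity of neither problem had been determined.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lll}
 & arbitrary $\M$ & lattice-based $\M$\\
\hline\\[-.3cm]
admissibility & $\TwoExp$-complete & $\coNExp$-complete\\[.1cm]
smallest testing algebras & doubly exponential & doubly exponential\\[.1cm]
structural completeness & $\Pi_2^p$-complete & $\Pi_2^p$-complete\\[.1cm]
\end{tabular}
\end{center}
\caption{Worst-case bounds when $\M$ is part of the input}\label{table:results}
\end{table}

Section~\ref{sec:adm} gives the background and the easy upper bounds. In Section~\ref{sec:square} we show that a failure of structural completeness is always visible in a subalgebra of $\M^2$. This brings the problem down from doubly exponential time to the polynomial hierarchy, where Section~\ref{sec:sc} locates it exactly. Section~\ref{sec:heyting} proves the lower bounds for lattice-based algebras, using only Heyting algebras. Section~\ref{sec:general} treats arbitrary algebras by a reduction from the variety membership problem. That problem was posed in~\cite{BS00} and shown to be $\TwoExp$-complete by Kozik~\cite{Koz09}, whose theorem we use as a black box.

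\section{Admissibility and free algebras}\label{sec:adm}

All languages are finite. A finite algebra is given by its operation tables, and reductions are polynomial-time many-one reductions. An algebra is \emph{lattice-based} if its basic operations include the meet and join of a lattice.

Let $\M$ be a finite algebra. A quasi-identity $\Sigma\imp\varphi\eq\psi$ is \emph{admissible} for $\M$ if every substitution that makes all members of $\Sigma$ valid in $\M$ also makes $\varphi\eq\psi$ valid in $\M$. The free algebra $\F_\M(s)$ is the algebra of $s$-ary term functions of $\M$. If $\M$ is $s$-generated, then (see~\cite{Ryb97,MR13})
\begin{equation}\label{eq:free}\tag{$\dagger$}
\Sigma\imp\varphi\eq\psi\text{ is admissible for }\M\iff\Sigma\imp\varphi\eq\psi\text{ is valid in }\F_\M(s).
\end{equation}
We say that a class of algebras \emph{tests admissibility} for $\M$ if its valid quasi-identities are exactly the admissible ones.

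The quasivariety $\ISP(\M)$ is \emph{structurally complete} if every admissible quasi-identity is valid in $\M$, that is, if $\M\in\ISP(\F_\M(s))$. It is \emph{almost structurally complete} if this holds for the admissible quasi-identities whose premises are made valid by some substitution. Free algebras depend only on the variety, so for any finite set $\K$ of finite algebras,
\begin{equation}\label{eq:var}\tag{$\ddagger$}
\HSP(\K)=\HSP(\M)\ \Longrightarrow\ \F_\M(s)\in\ISP(\K).
\end{equation}

Let $\Q$ be a quasivariety. A finite $\Sa\in\Q$ is \emph{$\Q$-subdirectly irreducible} if it has two distinct elements that are identified by every non-injective homomorphism from $\Sa$ into a member of $\Q$. In that case, whenever $\K\subseteq\Q$ and $\Sa\in\ISP(\K)$, the algebra $\Sa$ embeds into a member of $\K$.

\begin{thm}[{\cite[Section 3]{MR13}}]\label{t:min}
Let $\K$ be a finite set of finite algebras and let $\Q=\ISP(\K)$. One can compute a finite set of $\Q$-subdirectly irreducible homomorphic images of members of $\K$ that generates $\Q$ and in which no member embeds into another. This set, the \emph{minimal generating set} of $\Q$, is unique up to isomorphism.
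\end{thm}

\begin{prop}\label{p:upper}
Admissibility is in $\TwoExp$. It is in $\coNExp$ if $\M$ is lattice-based, or if a dualising alter ego of finite type is supplied with~$\M$.
\end{prop}

\begin{proof}
We may take $s=|M|$ in \eqref{eq:free}. Then $\F_\M(s)$ has at most $|M|^{|M|^s}$ elements. It can be generated, and all assignments in it can be tried, in doubly exponential time.

To refute admissibility nondeterministically, guess a function $M^s\to M$ for each variable, and check pointwise that the premises hold and the conclusion fails. It remains to verify that each guessed $f$ is a term function. A lattice-based algebra has a majority term. So, by the Baker--Pixley theorem~\cite{BP75}, $f$ is a term function if and only if, for all $x,y\in M^s$, the pair $(f(x),f(y))$ lies in the subalgebra of $\M^2$ generated by the pairs $(x_i,y_i)$. This takes time polynomial in $|M|^s$ and the input length. Given a dualising alter ego, $f$ is a term function if and only if it preserves the structure of the alter ego~\cite[Chapter 2]{CD98}, which can also be checked in exponential time.
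\end{proof}

\section{The Square Method}\label{sec:square}

A \emph{cover of $\Sa$ in $\Sa\times\A$} is a subalgebra of $\Sa\times\A$ whose first projection is all of $\Sa$. It is well known that structural completeness is tied to weak projectivity, the property of embedding into every homomorphic preimage (see~\cite{Ber91,Gor98}). The point of the next lemma is that preimages with two coordinates suffice.

\begin{lem}\label{l:lift}
Let $\K$ be a finite set of finite algebras and let $\Sa\in\HSP(\K)$ be finite. Suppose that, for each $\A\in\K$, the algebra $\Sa$ embeds into every cover of $\Sa$ in $\Sa\times\A$. Then $\Sa$ embeds into a finitely generated free algebra for $\K$.
\end{lem}

\begin{proof}
Choose a finitely generated free algebra $\F$ and a surjection $h\colon\F\to\Sa$. We have $\F\leq\A_1\times\dots\times\A_N$ for some $\A_1,\dots,\A_N\in\K$. Let $\C_j$ be the image of $\F$ in $\Sa\times\A_1\times\dots\times\A_j$ under $x\mapsto(h(x),x_1,\dots,x_j)$. Then $\C_0=\Sa$ and $\C_N\cong\F$.

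Suppose that $\C_j$ has a subalgebra $\Sa'\cong\Sa$. The preimage of $\Sa'$ under the projection of $\C_{j+1}$ onto $\C_j$ is a cover of $\Sa'$ in $\Sa'\times\A_{j+1}$, so it contains a copy of $\Sa$. By induction, $\Sa$ embeds into $\C_N$.
\end{proof}

\begin{thm}\label{t:square}
Let $\K$ be the minimal generating set of $\Q=\ISP(\M)$. Then the following are equivalent:
\begin{enumerate}
\item[(1)] $\Q$ is structurally complete;
\item[(2)] for all $\Sa,\Sa'\in\K$, the algebra $\Sa$ embeds into every cover of $\Sa$ in $\Sa\times\Sa'$.
\end{enumerate}
Moreover, if $\R$ is a cover witnessing the failure of {\rm(2)}, then $\K'=(\K\setminus\{\Sa\})\cup\{\R\}$ satisfies $\HSP(\K')=\HSP(\M)$, $\ISP(\K')\subseteq\Q$, and $\Sa\notin\ISP(\K')$.
\end{thm}

\begin{proof}
If (2) holds, then by Lemma~\ref{l:lift} every member of $\K$ embeds into a free algebra. Hence every admissible quasi-identity is valid in $\K$, and (1) follows.

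Suppose that $\R$ witnesses the failure of (2). Then $\R\in\Q$ and $\Sa$ is a homomorphic image of $\R$, which gives the first two claims about $\K'$. The algebra $\Sa$ is $\Q$-subdirectly irreducible and embeds into no member of $\K'$, so $\Sa\notin\ISP(\K')$. By \eqref{eq:var}, $\Sa\notin\ISP(\F_\M(s))$, and (1) fails.
\end{proof}

Every member of $\K$ embeds into $\M$, so all the covers in (2) are subalgebras of $\M^2$, up to isomorphism. The last part of the theorem also shows how to repair a failure. Repeating the repair gives the following procedure, which starts from $\K=\{\M\}$ for an $s$-generated algebra $\M$.

\medskip
\begin{center}
\begin{tabular}{ll}
\hline
\multicolumn{2}{c}{Square Method}\\
\hline\\[-.25cm]
1. & \texttt{Replace $\K$ by the minimal generating set of $\ISP(\K)$.}\\[.03in]
2. & \texttt{Search for $\Sa,\Sa'\in\K$ and an $s$-generated cover $\R$ of $\Sa$}\\
   & \texttt{in $\Sa\times\Sa'$ into which $\Sa$ does not embed.}\\[.03in]
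3. & \texttt{If there is none, output $\K$.}\\[.03in]
4. & \texttt{Otherwise replace $\Sa$ by $\R$ and return to Step 1.}\\[.05in]
\end{tabular}
\end{center}

\begin{coro}
The Square Method terminates, and its output is the minimal generating set of $\ISP(\F_\M(s))$.
\end{coro}

\begin{proof}
Throughout the run, the members of $\K$ are $s$-generated and $\HSP(\K)=\HSP(\M)$. Up to isomorphism there are only finitely many such sets. Each use of Step 4 makes $\ISP(\K)$ strictly smaller, so the method terminates. Every cover of an $s$-generated algebra contains an $s$-generated cover. Hence, at termination, Lemma~\ref{l:lift} gives $\K\subseteq\ISP(\F_\M(s))$. Together with \eqref{eq:var}, this proves the claim.
\end{proof}

\begin{DMex}
Let $\alg{D_4}$ be the De Morgan algebra on $\{0,a,b,1\}$ with $\neg a=a$ and $\neg b=b$. The pairs $(a,0)$ and $(b,0)$ generate the cover $\R_1=\alg{D_4}\times\alg{2}$. Negation has no fixed point in $\R_1$, so $\alg{D_4}$ does not embed into it, and De Morgan algebras are not structurally complete.

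In the second round $\K=\{\R_1\}$. Pair each of the generators $(a,0)$ and $(b,0)$ of $\R_1$ with $(a,0)$. The resulting cover $\R_2$ consists of the two bounds and the eight pairs $((x,e),(a,e))$ with $(x,e)\in R_1$. Only the bounds of $\R_2$ are complemented, so $\R_1$ does not embed into $\R_2$. This $\R_2$ is the ten-element algebra known from~\cite{MR13,CFMP} to form the minimal set for testing admissibility, so the method stops in the next round.
\end{DMex}

\section{The complexity of structural completeness}\label{sec:sc}

\begin{thm}\label{t:sc}
Deciding for a finite algebra $\M$ whether $\ISP(\M)$ is structurally complete is $\Pi_2^p$-complete. The problem is hard already for distributive lattices with additional operations.
\end{thm}

\begin{proof}
\emph{Upper bound.} We claim that $\ISP(\M)$ fails to be structurally complete if and only if there are subalgebras $\Sa,\Sa_1,\dots,\Sa_t$ of $\M$, with $t\leq|M|^2$, and a cover $\R$ of $\Sa$ in $\Sa\times\M$ such that
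\[
\M\in\ISP(\Sa,\Sa_1,\dots,\Sa_t)\quad\text{and}\quad\M\notin\ISP(\R,\Sa_1,\dots,\Sa_t).
\]
Given such algebras, $\R,\Sa_1,\dots,\Sa_t$ generate the variety $\HSP(\M)$, so $\M\notin\ISP(\F_\M(s))$ by \eqref{eq:var}.

Conversely, Theorem~\ref{t:square} supplies such algebras, with $\{\Sa,\Sa_1,\dots,\Sa_t\}$ the minimal generating set. This set has at most $|M|^2$ members. Indeed, the points of $\M$ are separated by at most $|M|^2$ homomorphisms into its members, and no proper subset of it generates $\ISP(\M)$.

The first displayed condition is in NP, since we may guess separating homomorphisms. The second is in coNP for the same reason. So structural incompleteness is in $\Sigma_2^p$.

\smallskip\noindent
\emph{Lower bound.} We reduce from the $\Pi_2^p$-complete problem~\cite{Wra76} of deciding the truth of
\[
\Phi=\forall u_1\dots\forall u_n\,\exists u_{n+1}\dots\exists u_N\,\psi,
\]
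where $N>n$ and $\psi$ is a conjunction of clauses with three literals each. Consider the chains
\[
S\colon\ 0<1<\dots<N<p<p',\qquad
T\colon\ 0<1_0<1_1<\dots<N_0<N_1<p<\star.
\]
For $1\leq i\leq N$, the elements $i$, $i_0$, and $i_1$ have \emph{tag} $i$. The elements $p$ and $p'$ have tag $N+1$, while $0$ and $\star$ have no tag. We obtain algebras $\Sa$ and $\T$ by adding to the lattice operations the constant $0$ and the following operations. All values not specified are $0$.
\begin{itemize}
\item For all tags $i,k$: $h_{i,k}(x,y)=x$ if $x$ has tag $i$ and $y$ has tag $k$.
\item For each clause $C$, with variables $u_{i_1},u_{i_2},u_{i_3}$, and each $j$ with $n<j\leq N$: an operation $g_{C,j}(x,x_1,x_2,x_3)$, which is non-zero just when its arguments have tags $j,i_1,i_2,i_3$. In $\Sa$ its value is then $x$. In $\T$ its value is $x$ if the subscripts of $x_1,x_2,x_3$ make some literal of $C$ true, and is $x$ with its subscript changed otherwise.
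\item For each $t\in T$: $k_t(x)=t$ if $x=\star$. In $\Sa$ these operations are constantly $0$.
\end{itemize}
The algebra $\M=\Sa\times\T$ can be constructed in polynomial time. Since $\{0\}$ is a subalgebra of both factors, $\ISP(\M)=\ISP(\Sa,\T)$.

The zero map is a homomorphism from $\Sa$ to $\Sa$ or $\T$. Every other such homomorphism preserves tags, because $x=h_{i,k}(x,y)$ whenever $x,y$ have tags $i,k$. Now consider tag-preserving maps that fix $0$. Such a map $S\to S$ is a homomorphism if it is order-preserving. Such a map $S\to T$ has the form $i\mapsto i_{e_i}$ and $p,p'\mapsto p$. It is a homomorphism if and only if it commutes with the operations $g_{C,j}$, that is, if and only if $(e_1,\dots,e_N)$ satisfies $\psi$.

Suppose that $\Phi$ is true. The map $t\mapsto k_t(x)$ embeds $\T$ into the free algebra on one generator, since it gives the identity map at $x=\star$ and the zero map at every other value of $x$. To embed $\Sa$ into a free algebra we use Lemma~\ref{l:lift}. Let $\R$ be a cover of $\Sa$ in $\Sa\times\Sa$ or in $\Sa\times\T$. It suffices to find in $\R$ the graph of a homomorphism defined on $\Sa$.

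If $\R$ contains a pair $(y,z)$ where $y$ has a tag $k$ and $z$ does not have tag $k$, then the operations $h_{i,k}$ yield $(x,0)\in R$ for every $x\in S$. So $\R$ contains the graph of the zero map. Assume that there is no such pair.
\begin{itemize}
\item Let $\R\leq\Sa\times\Sa$. Then $\R$ contains $(i,i)$ for $0\leq i\leq N$, and pairs $(p,z),(p',z')$ with $z,z'\in\{p,p'\}$. It also contains their meet $(p,z\wedge z')$ and join $(p',z\vee z')$. So it contains the graph of an order-preserving, tag-preserving map.
\item Let $\R\leq\Sa\times\T$. Choose pairs $(i,i_{e_i})\in R$ for $1\leq i\leq N$. If $(e_1,\dots,e_N)$ satisfies $\psi$, we are done. Otherwise it falsifies a clause $C$, and the operations $g_{C,j}$ put both $(j,j_0)$ and $(j,j_1)$ into $R$ for every $j$ with $n<j\leq N$. Since $\Phi$ is true, we can choose among these pairs to satisfy $\psi$.
\end{itemize}
Hence $\Sa$ and $\T$ embed into free algebras, and $\ISP(\M)$ is structurally complete.

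Suppose that $\Phi$ is false, and let $(e_1,\dots,e_n)$ have no extension satisfying $\psi$. The set
\[
R=\{(0,0),(p,p),(p',p)\}\cup\{(i,i_{e_i}):1\leq i\leq n\}\cup\{(j,j_0),(j,j_1):n<j\leq N\}
\]
is a chain. It is closed under the other operations, because the two entries of each of its pairs have the same tag. So it forms a cover $\R$ of $\Sa$ in $\Sa\times\T$. The second component of a non-zero homomorphism $\Sa\to\R$ would be non-zero and would give a satisfying extension of $(e_1,\dots,e_n)$. So there is no such homomorphism. Every homomorphism $\Sa\to\T$ identifies $p$ and $p'$, and hence $\Sa\notin\ISP(\R,\T)$. But $\HSP(\R,\T)=\HSP(\M)$, so by \eqref{eq:var}, $\ISP(\M)$ is not structurally complete.
\end{proof}

\begin{coro}
For languages containing a constant, deciding whether $\ISP(\M)$ is almost structurally complete is $\Pi_2^p$-complete.
\end{coro}

\begin{proof}
Let $\C$ be the subalgebra of $\M$ generated by the constants. A set of identities is made valid by some substitution if and only if it is satisfiable in $\C$. A quasi-identity is valid in $\M\times\C$ if and only if it is valid in $\M$ or its premises are unsatisfiable in $\C$. Moreover, $\M\times\C$ and $\M$ generate the same variety. So, as observed in~\cite{MR13}, $\ISP(\M)$ is almost structurally complete if and only if $\ISP(\M\times\C)$ is structurally complete. This gives the upper bound. For the algebras built in the proof of Theorem~\ref{t:sc}, $\C$ is trivial, so the two properties coincide.
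\end{proof}

\section{Admissibility in finite Heyting algebras}\label{sec:heyting}

It is convenient to represent an element of the Heyting algebra of a finite poset $P$ by the down-set of points at which it \emph{fails}. Then $x\wedge y$, $x\vee y$, $y\to x$, $1$, and $0$ become, respectively,
\[
x\cup y,\qquad x\cap y,\qquad x-y:=\dn(x\setminus y),\qquad\emptyset,\qquad P.
\]
We use the new symbols for writing terms as well. Note that $x-y=\emptyset$ if and only if $x\subseteq y$. For any up-set $Y$ of $P$, the map $x\mapsto x\cap Y$ is a homomorphism onto the algebra of down-sets of $Y$.

Fix $n\geq1$. The poset $P_n$ consists of a least element $r$ and, for $k=1,2$, points $a_{k,i},b_{k,i}$ ($1\leq i\leq n$) and $c_{k,i}$ ($0\leq i\leq n$). Above $r$, the order is generated by
\[
a_{k,i+1},\,b_{k,i+1}<a_{k,i},\,b_{k,i}\quad(1\leq i<n),\qquad
c_{k,i}<c_{k,i-1},\,a_{k,i}\quad(1\leq i\leq n).
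\]
We call the points $a_{k,i}$ and $b_{k,i}$ \emph{ladder points}. Let $\Hy_n$ be the algebra of down-sets of $P_n$. For each $k$, the ladder has $3n+1$ down-sets and the chain of points $c_{k,i}$ has $n+2$. Hence
\[
|H_n|\leq(3n+1)^2(n+2)^2+1.
\]

Take a variable $x_h$ for each $h\in H_n$. Let $D$ be the union of the terms $(t-t')\cup(t'-t)$, where $t\eq t'$ ranges over the entries of the operation tables of $\Hy_n$. These are the identities $x_h\circ x_{h'}\eq x_{h\circ h'}$ for the three binary operations, together with $x_\emptyset\eq\emptyset$ and $x_{P_n}\eq P_n$. Put
\[
J=x_{\{r\}}-D.
\]
This is the Jankov formula of $\Hy_n$~\cite{Jan63}. The identity $J\eq\emptyset$ fails under the assignment $x_h\mapsto h$. For $k=1,2$, $1\leq i\leq n$, and $\ep=0,1$, define further
\begin{gather*}
C=x_{\dn c_{1,0}}\cup x_{\dn c_{2,0}},\qquad
A^0_{k,i}=x_{\dn a_{k,i}}-C,\qquad
A^1_{k,i}=x_{\dn b_{k,i}}-C,\\
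U^\ep_{k,i}=(C\cap A^\ep_{k,i})-A^{1-\ep}_{k,i}.
\end{gather*}
Let $\Omega$ be the set of pairs $w=(w_1,w_2)$ of words in $\{0,1\}^n$, and write $w_{k,i}$ for the $i$th bit of $w_k$. The next lemma says that a substitution which does not make $J\eq\emptyset$ valid must leave room for all $4^n$ of these pairs.

\begin{lem}\label{l:bits}
Let $\sigma$ be a substitution such that $\sigma J\eq\emptyset$ is not valid in $\Hy_n$. Then there are assignments $v_w$ in $\Hy_n$, for $w\in\Omega$, such that
\begin{enumerate}
\item[(a)] $v_w(\sigma U^\ep_{k,i})$ is $\dn c_{k,i}$ if $\ep=w_{k,i}$, and is $\emptyset$ otherwise;
\item[(b)] for each term $t$, whether $c_{k,n}\in v_w(t)$ depends only on $w_k$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with Jankov's argument. Choose an assignment $v$ and a point $q$ in $v(\sigma x_{\{r\}})\setminus v(\sigma D)$. The down-set $v(\sigma D)$ misses $\up q$. Hence $g(h)=v(\sigma x_h)\cap\up q$ defines a homomorphism from $\Hy_n$ to the algebra of down-sets of $\up q$.

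We have $g(\{r\})\neq\emptyset$. If $h\neq h'$, then $(h-h')\cup(h'-h)$ contains $r$, so $g(h)\neq g(h')$. Thus $g$ is injective. If $q\neq r$, then $\up q$ has fewer down-sets than $P_n$. So $q=r$ and $g$ is an automorphism. Replacing $v$ by $g^{-1}\circ v$, we may assume that
\[
v(\sigma x_h)=h\quad\text{for all }h\in H_n.
\]

Let $Y$ be the up-set consisting of the ladder points and $c_{1,0},c_{2,0}$. Let $\pi_w$ be the automorphism of the poset $Y$ that exchanges $a_{k,i}$ and $b_{k,i}$ whenever $w_{k,i}=1$, and fixes all other points. For each variable $z$, define the down-set
\[
v_w(z)=\pi_w\bigl(v(z)\cap Y\bigr)\cup(P_n\setminus Y).
\]
The set $v_w(z)\cap\up c_{k,n}$ depends only on $w_k$. Since restriction to an up-set is a homomorphism, this proves (b).

For the same reason, $v_w(t)\cap Y=\pi_w(v(t)\cap Y)$ for every term $t$. In particular, $v_w(\sigma C)$ meets $Y$ in $\{c_{1,0},c_{2,0}\}$. Being a down-set, it therefore consists of exactly the points that are not ladder points. It follows that
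\[
v_w(\sigma A^0_{k,i})=\dn\pi_w(a_{k,i}),\qquad v_w(\sigma A^1_{k,i})=\dn\pi_w(b_{k,i}).
\]
So $v_w(\sigma A^\ep_{k,i})$ is $\dn a_{k,i}$ if $\ep=w_{k,i}$, and is $\dn b_{k,i}$ otherwise.

The non-ladder points below $a_{k,i}$ are $r$ and the $c_{k,j}$ with $j\geq i$. Those below $b_{k,i}$ are $r$ and the $c_{k,j}$ with $j>i$. The first set minus the second is $\{c_{k,i}\}$, and the second set is contained in the first. This proves (a).
\end{proof}

\begin{thm}\label{t:size}
The Heyting algebra $\Hy_n$ has $O(n^4)$ elements, and every class that tests admissibility for $\Hy_n$ contains an algebra with at least $2^{4^n}$ elements.
\end{thm}

\begin{proof}
For $W\subseteq\Omega$, let
\[
T_W=\bigcup_{w\in W}\ \bigcap_{k,i}U^{w_{k,i}}_{k,i}.
\]
In the situation of Lemma~\ref{l:bits}, $v_w(\sigma T_W)$ is $\{r\}$ if $w\in W$, and is $\emptyset$ otherwise. Hence, whenever $W\neq W'$, the quasi-identity $T_W\eq T_{W'}\imp J\eq\emptyset$ is admissible.

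The identity $J\eq\emptyset$ is not admissible, so it fails under some assignment in some member of the class. All the quasi-identities above are valid in that algebra. So the $2^{4^n}$ terms $T_W$ take distinct values under this assignment.
\end{proof}

A test space $X$ in the sense of~\cite{CFMP} gives a subalgebra of $\M^X$ that tests admissibility~\cite[Proposition 6.1]{CFMP}. So every test space for $\Hy_n$, whichever strong duality is used, has at least $4^n/\log_2|H_n|$ points.

\begin{thm}\label{t:heyting}
Admissibility is $\coNExp$-complete for finite Heyting algebras, and hence for finite lattice-based algebras.
\end{thm}

\begin{proof}
The upper bound is Proposition~\ref{p:upper}. For the lower bound we use the following special case of dependency quantified Boolean satisfiability~\cite{PRA01}. An instance is a propositional formula $\psi(w_1,w_2,y_1,y_2)$, where each $w_k$ is a tuple of $n$ variables and each $y_k$ is a tuple of $m$ variables. The question is whether there are functions $f_1,f_2\colon\{0,1\}^n\to\{0,1\}^m$ such that
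\begin{equation}\label{eq:strategy}
\psi\bigl(w_1,w_2,f_1(w_1),f_2(w_2)\bigr)\text{ is true for all }w\in\Omega.
\end{equation}

This problem is $\NExp$-hard. Indeed, it is $\NExp$-complete to decide whether a square whose side is given in binary can be tiled by given tiles with a prescribed corner tile~\cite[Section 20.2]{Pap94}. Let $w_1,w_2$ code positions and let $y_1,y_2$ code tiles. A formula of polynomial size can then say that $y_1$ is a tile, that equal positions carry equal tiles, that adjacent positions in the square carry matching tiles, and that the corner tile is correct.

Given $\psi$, take new variables $y^\ep_{k,l}$ for $k=1,2$, $1\leq l\leq m$, and $\ep=0,1$. Write $\neg\psi$ in negation normal form and turn it into a term $N$ as follows. Replace conjunction by $\cap$ and disjunction by $\cup$. Replace the literal saying that $w_{k,i}$ has value $\ep$ by $U^\ep_{k,i}$, and the literal saying that $y_{k,l}$ has value $\ep$ by $y^\ep_{k,l}$. Put
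\[
E_k=\bigcap_i\bigl(U^0_{k,i}\cup U^1_{k,i}\bigr),\qquad
Z=\bigcup_{k,i}\bigl(U^0_{k,i}\cap U^1_{k,i}\bigr).
\]
Let $\Sigma$ consist of the identities
\[
E_k-\bigl(y^0_{k,l}\cup y^1_{k,l}\bigr)\eq\emptyset\quad\text{for all }k,l,
\qquad\text{and}\qquad
(E_1\cap E_2\cap N)-Z\eq\emptyset.
\]
The algebra $\Hy_n$ and the quasi-identity $\Sigma\imp J\eq\emptyset$ can be constructed in polynomial time. We show that this quasi-identity is not admissible if and only if \eqref{eq:strategy} has a solution.

Suppose that $f_1,f_2$ is a solution. Let $\sigma$ fix each $x_h$, and put
\[
\sigma y^\ep_{k,l}=\bigcup\Bigl\{\,\bigcap_iU^{u_i}_{k,i}\ :\ u\in\{0,1\}^n,\ f_k(u)_l=\ep\Bigr\}.
\]
Consider any assignment in $\Hy_n$. A point of $E_k$ lies in $\bigcap_iU^{u_i}_{k,i}$ for some $u$, and therefore in $\sigma y^0_{k,l}\cup\sigma y^1_{k,l}$. Next let $q$ be a point of $E_1\cap E_2$ outside $Z$. There is a unique $w\in\Omega$ such that $q\in U^\ep_{k,i}$ exactly when $\ep=w_{k,i}$. Then $q\in\sigma y^\ep_{k,l}$ exactly when $\ep=f_k(w_k)_l$, so \eqref{eq:strategy} gives $q\notin\sigma N$. Thus $\sigma$ makes $\Sigma$ valid. Since $\sigma J=J$, it does not make the conclusion valid.

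Conversely, suppose that $\sigma$ makes $\Sigma$ valid but not $J\eq\emptyset$. Take the assignments $v_w$ from Lemma~\ref{l:bits}. By (a), $v_w(\sigma E_k)=\dn c_{k,n}$ and $v_w(\sigma Z)=\emptyset$. So the first group of identities in $\Sigma$ gives $c_{k,n}\in v_w(\sigma y^\ep_{k,l})$ for some $\ep$. By (b), the least such $\ep$ depends only on $w_k$, $k$, and $l$. Call it $f_k(w_k)_l$.

Under $v_w\circ\sigma$, the point $r$ now belongs to $E_1\cap E_2$. It also belongs to the translation of every literal that is true at $(w_1,w_2,f_1(w_1),f_2(w_2))$. If $\psi$ were false there, then $r$ would belong to $E_1\cap E_2\cap N$ and not to $Z$, contrary to the last identity of $\Sigma$. Hence \eqref{eq:strategy} holds.
\end{proof}

\begin{coro}
Deciding whether a given rule is admissible in the intermediate logic of a given finite poset is $\coNExp$-complete, even for posets of width at most six.
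\end{coro}

\begin{proof}
The poset $P_n$ is a union of six chains. All the identities used above have the form $t\eq1$ in the usual notation, so the quasi-identity is a rule. For the upper bound, the Heyting algebra $\M$ of a poset with $s$ points is $s$-generated and satisfies $|M|^s\leq2^{s^2}$. So the procedure of Proposition~\ref{p:upper} still runs in exponential time.
\end{proof}

\section{Admissibility in arbitrary finite algebras}\label{sec:general}

Without a lattice reduct, the doubly exponential bound of Proposition~\ref{p:upper} is exact. We use the following result.

\begin{thm}[Kozik~\cite{Koz09}]\label{t:kozik}
There is a finite algebra $\A$ in a finite language such that deciding whether a given finite algebra belongs to $\HSP(\A)$ is $\TwoExp$-complete.
\end{thm}

The device of adding operations whose value is either a fixed argument or a new zero element is borrowed from work on subpower membership; compare~\cite{Shr18}.

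\begin{thm}\label{t:general}
Admissibility is $\TwoExp$-complete. More precisely, there is a finite language in which it is $\TwoExp$-hard to decide, for a finite algebra generating a congruence-distributive variety, whether the quasi-identity
\begin{equation}\label{eq:rule}
p(x,y)\eq0\ \imp\ q(x,y)\eq0
\end{equation}
is admissible.
\end{thm}

\begin{proof}
Let $\A$ be as in Theorem~\ref{t:kozik}, with language $\mathcal L$, and let $\B$ be a finite $\mathcal L$-algebra disjoint from $\A$. Replacing constants by constant unary operations, we may assume that $\mathcal L$ has no nullary symbols.

The universe of $\M$ is the disjoint union of $A$, $B$, copies $A'$ and $B'$ of these sets, and $\{0,\alpha,\beta,\top,*\}$. Its operations are the constant $0$ and the following, where all values not specified are $0$:
\begin{itemize}
\item each $f\in\mathcal L$ acts on $A$ as in $\A$, and on $B$ as in $\B$;
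\item $\iota(c')=c$ for $c\in A\cup B$;
\item $\mu(a')=\alpha$ for $a\in A$, and $\mu(b')=\beta$ for $b\in B$;
\item $e(x,y)=\top$ if $x=y\in A$, or if $x$ and $y$ are distinct elements of $B$;
\item $j(x,y,z)=x$ if $x\in\{y,z\}$;
\item $p(x,y)=*$ if $x\neq\top$ and $y=\alpha$;
\item $q(x,y)=*$ if $x=\top$ and $y=\beta$.
\end{itemize}
This algebra can be constructed in polynomial time. Write $x\wedge y$ for $j(x,y,y)$. The terms $x$, $j(x,y,z)$, $x\wedge z$, $j(z,x,y)$, $z$ are J\'onsson terms, so $\HSP(\M)$ is congruence-distributive. We show that \eqref{eq:rule} is admissible if and only if $\B\in\HSP(\A)$.

Suppose that $\B\notin\HSP(\A)$. Choose an identity $s\eq t$, in variables $z_1,\dots,z_n$, that holds in $\A$ and fails in $\B$. Put
\[
\tau=e\bigl(s(\iota z_1,\dots,\iota z_n),\,t(\iota z_1,\dots,\iota z_n)\bigr),\qquad
\rho=\mu z_1\wedge\dots\wedge\mu z_n.
\]
If $\rho$ takes the value $\alpha$, then every $z_i$ lies in $A'$, so $\tau$ takes the value $\top$. Thus $p(\tau,\rho)\eq0$ is valid. At the copy in $B'$ of a counterexample to $s\eq t$, we have $\tau=\top$ and $\rho=\beta$. So $q(\tau,\rho)\eq0$ is not valid, and \eqref{eq:rule} is not admissible.

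Conversely, suppose that $p(\tau,\rho)\eq0$ is valid in $\M$ and that $q(\tau,\rho)\eq0$ fails under some assignment $v$. By identifying variables that have the same value and renaming, we may assume that the variables are $z_c$ for $c\in M$, with $v(z_c)=c$. Then $v(\tau)=\top$ and $v(\rho)=\beta$.

For each map $g\colon B\to A$, define an assignment $v_g$ by
\[
v_g(z_{b'})=g(b)'\quad(b\in B),\qquad v_g(z_\beta)=\alpha,
\]
with all other variables sent to $0$. We claim that the following hold for every term~$u$.
\begin{enumerate}
\item[(i)] If $v(u)=b'\in B'$, then $v_g(u)=g(b)'$. If $v(u)=\beta$, then $v_g(u)=\alpha$.
\item[(ii)] If $v(u)\in A\cup A'$, then $v_g(u)=0$.
\item[(iii)] Suppose that $v(u)\in B$ and that $v_g(u)\neq0$ for all $g$. Then there is an $\mathcal L$-term $u^\circ$, in variables $x_b$ ($b\in B$), that takes the value $v(u)$ in $\B$ under $x_b\mapsto b$, and the value $v_g(u)$ in $\A$ under $x_b\mapsto g(b)$, for every $g$.
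\end{enumerate}
Each claim is proved by induction on $u$.

For (i), the term $u$ is a variable, or is $\mu(u_1)$ with $v(u_1)\in B'$, or is $j(u_1,u_2,u_3)$. The first two cases are immediate. In the third, $u_1$ and one of $u_2,u_3$ have the same $v$-value as $u$. By induction, both have the required $v_g$-value, and hence so does~$u$.

For (ii), either $u$ is a variable that $v_g$ sends to $0$, or its outermost symbol is $j$, $\iota$, or a symbol of $\mathcal L$. In the latter case its first argument has $v$-value in $A\cup A'$, and hence $v_g$-value $0$. So $v_g(u)=0$.

For (iii), $u$ is not a variable, because $v_g(z_b)=0$ for $b\in B$. If $u=j(u_1,u_2,u_3)$, then $u_1$ agrees with $u$ under $v$ and under every $v_g$, and we take $u^\circ=u_1^\circ$. If $u=\iota(u_1)$, then $v(u_1)=b'$ for some $b\in B$, and by (i) we may take $u^\circ=x_b$. If $u=f(u_1,\dots,u_k)$ with $f\in\mathcal L$, then every $u_i$ satisfies the hypothesis of (iii), and we take $u^\circ=f(u_1^\circ,\dots,u_k^\circ)$.

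By (i), $v_g(\rho)=\alpha$. Since $p(\tau,\rho)\eq0$ is valid, $v_g(\tau)=\top$ for every $g$. As long as the outermost symbol of $\tau$ is $j$, replace $\tau$ by its first argument; this leaves its value under $v$ and under every $v_g$ equal to $\top$. The resulting term is not a variable, since $v_g(z_\top)=0$. So it has the form $e(s,t)$, where $v_g(s)$ and $v_g(t)$ are non-zero for all $g$.

By (ii), $v(s)\notin A$, so $v(s)$ and $v(t)$ are distinct elements of $B$. By (iii), the identity $s^\circ\eq t^\circ$ fails in $\B$. Also by (iii), $v_g(s)$ and $v_g(t)$ lie in $A$, and they are equal because $v_g(e(s,t))=\top$. As $g$ was arbitrary, $s^\circ\eq t^\circ$ holds in $\A$. Hence $\B\notin\HSP(\A)$.
\end{proof}

If $0$ is taken as the only designated value, then \eqref{eq:rule} becomes a one-premise rule of the finite-valued logic determined by $\M$. So admissibility in finite-valued logics is $\TwoExp$-hard as well.

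\section{Concluding remarks}

The worst-case limits of the methods in~\cite{MR13,CFMP} are now known. By Theorem~\ref{t:general} and the time hierarchy theorem, no algorithm checks admissibility for arbitrary finite algebras in singly exponential time. Supplying a duality lowers the complexity to $\coNExp$, and Theorem~\ref{t:heyting} shows that the lattice-based case is no easier than that. By Theorem~\ref{t:size}, the small testing algebras found in the case studies reflect special features of those examples. Structural completeness avoids these obstacles, because it only asks whether a first repair step of the Square Method is needed.

All our lower bounds require the algebra to be part of the input. For a fixed $\M$, admissibility is in coNP by \eqref{eq:free}. Note too that Theorem~\ref{t:sc} concerns the quasivariety $\ISP(\M)$. Structural completeness of the variety $\HSP(\M)$ is a different problem, studied in~\cite{Str20}.

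Several cases remain open. We have not determined the complexity of almost structural completeness in languages without constants, or that of structural completeness for finite Heyting algebras. Nor do our constructions cover bounded distributive lattices with one or two endomorphisms or dual endomorphisms, the class from which the case studies of~\cite{CFMP} are drawn. It would be interesting to know whether small testing algebras always exist there.

\end{document}
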